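\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[left=2.5cm,top=3cm,right=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Rf}{\mathscr{R}}
\newcommand{\Rb}{\overleftarrow{\mathscr{R}}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\roo}{\varrho}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\cdima}{\mathcal{C}dim_A}
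\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Assouad dimension of planar self-affine sets: a short proof]{A short proof of the Assouad dimension formula\\ for planar self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of B\'ar\'any, K\"aenm\"aki, and Rossi which determines the Assouad dimension and the conformal Assouad dimension of a planar self-affine set under the strong separation condition and the projection condition. The proof uses neither ergodic theory nor domination, and it shows that their hypothesis on Bernoulli measures can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short proof of a theorem of B\'ar\'any, K\"aenm\"aki, and Rossi \cite[Theorem~3.2]{BKR}. The theorem concerns planar self-affine sets whose construction pieces are disjoint, but which still project onto a line segment in certain directions. It states that the Assouad dimension of such a set is one plus the supremum of the dimensions of its slices in the directions of strongest contraction, and that no quasisymmetric map can lower this value.

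Formulas of this kind were first found for carpets; see e.g.\ \cite{FJ,Mackay}. The proof in \cite{BKR} is ergodic-theoretic. Its lower bound comes from tangent sets at generic points and needs Oseledets' theorem, an analysis of the supports of Furstenberg measures, and the structure theorem of \cite{KKR}. Its upper bound uses the Ledrappier--Young theory of \cite{BK}, and therefore assumes that the Hausdorff dimension of the set is approximated by Bernoulli measures. Later work relaxes the geometric hypotheses but assumes some form of domination. B\'ar\'any, K\"aenm\"aki, and Yu \cite{BKY} treat dominated irreducible sets of Hausdorff dimension at least one by means of \cite{BHR}, and Anttila, B\'ar\'any, and K\"aenm\"aki \cite{ABK} weaken the separation condition. The most elementary proof we know of is the pigeonholing argument of Anttila and Rutar \cite{AR}, which covers weakly dominated sets with arbitrary projections. As the theorem of \cite{BKR} does not assume domination, these results do not recover it.

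For the lower bound, we write the direction of a given slice as the image of a limit of normalized inverse matrix products, and magnify the pieces that correspond to these products. If the center of magnification is moved slightly to one side of the slice, then the projection condition applies directly and produces the product of the slice with an interval in a weak tangent. This replaces both the study of generic points and the separate treatment in \cite{BKR} of pieces that touch the slice from one side only. Transporting a slice into a weak tangent by a long word is also the method of \cite{BKY,AR}. The way the projection condition forces a line to meet a piece is taken from \cite{BKR}, and the passage from products to conformal dimension from \cite{Mackay}.

For the upper bound, we keep the observation of \cite[proof of Theorem~5.2]{BKR} that a weak tangent is mapped into the set by an affine map of rank one or two. The difficulty lies in the rank two case, where the Hausdorff dimension of the set itself must be bounded in terms of slices; compare \cite[Proposition~3.1]{ABK}. We do this by estimating a weighted count of the pieces that meet a line and integrating over parallel lines. The estimate is in the spirit of Falconer's implicit method \cite{Falconer89} and Furstenberg's construction of measures on microsets \cite{Furstenberg}. For dominated sets, a related integration over parallel slices appears in \cite{Barany}.

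Apart from textbook properties of the Hausdorff dimension, we quote only three facts about arbitrary compact sets, all of which are also used in \cite{BKR}. The other result of that paper, on tangent sets at generic points, is neither needed nor reproved here. Section~\ref{sec:preli} fixes the notation and Section~\ref{sec:main} states the results. The lower bound is prepared in Section~\ref{sec:tangent}, and Section~\ref{sec:assouad} contains the upper bound and the conclusion of the proof.

\section{Preliminaries} \label{sec:preli}

\subsection{Products of matrices}
Fix $N \ge 2$ and $A_1,\ldots,A_N \in GL_2(\R)$ with $\theta = \max_i \|A_i\| < 1$. Let $\Sigma_n = \{1,\ldots,N\}^n$ and $\Sigma_* = \bigcup_{n \ge 0}\Sigma_n$. For a word $\iii = i_1\cdots i_n$, write $|\iii|=n$, $A_\iii = A_{i_1}\cdots A_{i_n}$, and $A_\iii^{-1} = (A_\iii)^{-1}$. The singular values of $A \in GL_2(\R)$ are $\alpha_1(A) = \|A\|$ and $\alpha_2(A) = \|A^{-1}\|^{-1}$. A \emph{direction} is a line $V$ through the origin, and $\|A|V\|$ is the norm of the restriction of $A$ to $V$.

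Let $\Rf$ and $\Rb$ be the sets of rank one matrices in the closures of $\{cA_\iii : c \in \R,\ \iii \in \Sigma_*\}$ and $\{cA_\iii^{-1} : c \in \R,\ \iii \in \Sigma_*\}$, respectively. Following \cite{BKR}, put
\begin{equation*}
  X_F = \{G\R^2 : G \in \Rb\} \qquad\text{and}\qquad Y_F = \{(G\R^2)^\perp : G \in \Rf\}.
\end{equation*}
The elements of $X_F$ are the \emph{Furstenberg directions}. Clearly $A_i^{-1}X_F \subset X_F$ for all $i$. The set $X_F$ is compact, being a continuous image of the compact set $\{G \in \Rb : \|G\|=1\}$. The adjugate of a $2 \times 2$ matrix $G$ depends linearly on $G$. It equals $\det(G)G^{-1}$ if $G$ is invertible, and its image is $\Ker(G)$ if $G$ has rank one. Hence $G \in \Rb$ implies $\adj(G) \in \Rf$, and so
\begin{equation} \label{eq:kernel}
  \Ker(G)^\perp \in Y_F \quad\text{for all } G \in \Rb.
\end{equation}

The following lemma is our substitute for domination.

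\begin{lemma} \label{lem:norm}
  If $X_F \ne \emptyset$, then there are $V_1,V_2 \in X_F$, possibly equal, and $K \ge 1$ such that
  \begin{equation*}
    \|A_\iii^{-1}\| \le Kn \max\{\|A_\iii^{-1}|V_1\|, \|A_\iii^{-1}|V_2\|\}
  \end{equation*}
  for all $n \ge 1$ and $\iii \in \Sigma_n$.
\end{lemma}

\begin{proof}
  If $X_F$ contains two distinct directions, then they span $\R^2$ and the claim holds even without the factor $n$. Suppose that $X_F = \{V\}$. Then $V$ is invariant, and in an orthonormal basis whose first vector spans $V$ we have
  \begin{equation*}
    A_i^{-1} = a_iB_i, \qquad B_i = \begin{pmatrix} 1 & b_i \\ 0 & d_i \end{pmatrix}, \qquad |a_i| = \|A_i^{-1}|V\|.
  \end{equation*}
  Here $|d_i| \le 1$, since otherwise $d_i^{-m}B_i^m$ would converge to a rank one matrix whose image is an eigenline of $B_i$ other than $V$. A product of $n$ matrices $B_i$ therefore has diagonal entries of modulus at most $1$ and upper right entry of modulus at most $n\max_i|b_i|$. The claim follows with $V_1=V_2=V$.
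\end{proof}

\subsection{Self-affine set}
Let $\fii_i(x) = A_ix+v_i$, where $v_i \in \R^2$, and write $\fii_\iii = \fii_{i_1} \circ \cdots \circ \fii_{i_n}$. The associated \emph{self-affine set} is the non-empty compact set $X$ with $X = \bigcup_i \fii_i(X)$. We call $X_\iii = \fii_\iii(X)$ a \emph{piece} of level $|\iii|$. The \emph{strong separation condition} means that
\begin{equation*}
  \roo = \min_{i \ne j}\dist(X_i,X_j) > 0.
\end{equation*}
In this case the pieces of each level partition $X$ into sets that are open and closed in $X$. Moreover, for $U \subset X_\jjj$,
\begin{equation} \label{eq:descend}
  \diam(\fii_\jjj^{-1}(U)) < \roo \quad\Longrightarrow\quad U \subset X_{\jjj i} \text{ for some } i \in \{1,\ldots,N\}.
\end{equation}

Let $\proj_V$ be the orthogonal projection onto $V$. As in \cite{BKR}, the \emph{projection condition} means that there is $n_0 \in \N$ such that $\proj_{W^\perp}X$ is a non-trivial closed line segment whenever $W \in A_\iii^{-1}Y_F$ and $|\iii| \ge n_0$. In particular, a line parallel to such a $W$ meets $X$ as soon as $X$ has points on both of its sides.

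\subsection{Assouad dimension and weak tangents}
The \emph{Assouad dimension} $\dima(E)$ of a metric space $E$ is the infimum of those $t$ for which there is a constant $K$ such that, for all $0<r<R$, every ball of radius $R$ can be covered by $K(R/r)^t$ balls of radius $r$. It is at least the Hausdorff dimension $\dimh(E)$. A homeomorphism $f \colon E \to E'$ of metric spaces is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(x,y) \le t\,d(x,z)$ implies $d(f(x),f(y)) \le \eta(t)\,d(f(x),f(z))$. The \emph{conformal Assouad dimension} $\cdima(E)$ is the infimum of $\dima(E')$ over all quasisymmetric images $E'$ of $E$.

Write $M_{x,r}(z) = (z-x)/r$, and let $B(x,r)$ denote the closed ball. A \emph{weak tangent} of a compact set $E \subset \R^2$ is a limit in the Hausdorff distance of sets $M_{x_k,r_k}(E) \cap B(0,1)$, where $x_k \in E$ and $r_k \to 0$. The collection of weak tangents is denoted by $\Tan(E)$. We use the following facts, valid for all non-empty compact sets $E \subset \R^2$ and $C \subset \R$.
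\begin{itemize}
  \item[(F1)] There is $T \in \Tan(E)$ with $\dimh(T) = \dima(E)$; see \cite[Proposition~5.7]{KOR}, and \cite{Furstenberg} for the origin of the result.
  \item[(F2)] Every $T \in \Tan(E)$ satisfies $\cdima(T) \le \cdima(E)$; see \cite[Proposition~6.1.7]{MT} or \cite[Proposition~2.1]{Mackay}.
  \item[(F3)] Every quasisymmetric image of $[0,1] \times C$ has Hausdorff dimension at least $1+\dimh(C)$; see \cite{BT} or \cite[Theorem~4.1.11]{MT}.
\end{itemize}

\section{Main results} \label{sec:main}

The main theorem reads as follows.

\begin{theorem} \label{thm:main}
  If a planar self-affine set $X$ with $X_F \ne \emptyset$ satisfies the strong separation condition and the projection condition, then
  \begin{equation*}
    \cdima(X) = \dima(X) = 1 + \sup_{x \in X,\; F \in X_F} \dimh(X \cap (F+x)).
  \end{equation*}
\end{theorem}

In \cite[Theorem~3.2]{BKR}, the same conclusion is obtained when, in addition, $\dimh(X)$ can be approximated by the dimensions of projections to $X$ of fully supported $n$-step Bernoulli measures with simple Lyapunov spectrum. The existence of one such measure gives words $\iii_k$ with $\alpha_2(A_{\iii_k})/\alpha_1(A_{\iii_k}) \to 0$. Any accumulation point of $A_{\iii_k}^{-1}/\|A_{\iii_k}^{-1}\|$ then has rank one, so $X_F \ne \emptyset$. Thus Theorem~\ref{thm:main} contains the result of \cite{BKR}.

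The upper bound does not need the projection condition. We state it separately, as it removes the hypothesis on measures also from \cite[Theorem~5.2]{BKR}.

\begin{theorem} \label{thm:upper}
  If a planar self-affine set $X$ with $X_F \ne \emptyset$ satisfies the strong separation condition, then
  \begin{equation*}
    \dima(X) \le 1 + \sup_{x \in X,\; F \in X_F} \dimh(X \cap (F+x)).
  \end{equation*}
\end{theorem}

Both theorems are proved in Section~\ref{sec:assouad}. The next example, which plays no role in the proofs, shows that Theorem~\ref{thm:main} applies to sets outside the scope of the earlier formulas.

\begin{example}
  Let $N=3$, $v_1=(0,0)$, $v_2=(7,1)$, $v_3=(0,2)$, and
  \begin{equation*}
    A_1=A_2=A_3=A=\frac25\begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}.
  \end{equation*}
  Then $X_F$ consists of the $x$-axis and $Y_F$ of the $y$-axis. Since $\alpha_1(A^n)/\alpha_2(A^n)$ is comparable to $n^2$, no measure has simple Lyapunov spectrum. As $A$ is a Jordan block, the tuple is not weakly dominated in the sense of \cite{AR}.

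  The first coordinates of the points of $AX$ lie between $0$ and $\sum_{n \ge 1}(\frac25)^n(7+2n) = \frac{62}{9} < 7$, so $X_2$ is disjoint from $X_1 \cup X_3$. If $Q$ is the convex hull of $X$, then $\fii_1(Q)$, $\fii_2(Q)$, and $\fii_3(Q)$ project onto the intervals $[0,\frac43]$, $[1,\frac73]$, and $[2,\frac{10}{3}]$ of the $y$-axis. Hence also $X_1 \cap X_3 = \emptyset$, and the strong separation condition holds.

  Consecutive intervals overlap, and this persists for projections along nearly horizontal directions. The images $W_n$ of the $y$-axis under $A^{-n}$ tend to the $x$-axis. So for all large $n$, a line $\ell$ parallel to $W_n$ that meets $Q$ also meets some $\fii_i(Q)$. Then $\fii_i^{-1}(\ell)$ is parallel to $W_{n+1}$ and meets $Q$. Iterating, we see that $\ell$ meets $X$. Thus $\proj_{W_n^\perp}X = \proj_{W_n^\perp}Q$ for all large $n$, and the projection condition holds.
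\end{example}

\section{Tangent sets} \label{sec:tangent}

This section consists of one construction, which turns a slice in a Furstenberg direction into a product inside a weak tangent.

\begin{proposition} \label{prop:product}
  Suppose that $X$ satisfies the strong separation condition and the projection condition, and let $x \in X$ and $F \in X_F$. Then some $T \in \Tan(X)$ contains a similar copy of $[0,1] \times C$, where $C \subset \R$ is a non-empty compact set with $\dimh(C) = \dimh(X \cap (F+x))$.
\end{proposition}

\begin{proof}
  We first choose a side of the line $\ell = F+x$. By \eqref{eq:kernel} we have $Y_F \ne \emptyset$, so some projection of $X$ is a non-trivial segment. If $X$ were contained in a line, it would thus be a segment, contrary to the strong separation condition. Hence no piece is contained in $\ell$, and every point of $X \cap \ell$ is a limit of points of $X \setminus \ell$. Consequently, for one of the two open half-planes $H$ bounded by $\ell$, the compact set
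  \begin{equation*}
    S = \ell \cap \overline{X \cap H}
  \end{equation*}
  is non-empty and has the same Hausdorff dimension as $X \cap \ell$. Moving $x$ along $\ell$, we may assume that $x \in S$. Let $u$ be the unit normal of $\ell$ pointing into $H$.

  Choose $G_k = c_kA_{\iii_k}^{-1} \to G$ with $G\R^2 = F$ and $\|G\|=1$. After passing to a subsequence and possibly changing the sign of $G$, we have $c_k>0$. As $G$ has rank one, no word occurs infinitely often among the $\iii_k$. Thus $|\iii_k| \to \infty$ and $c_k \to 0$. Let $v,w$ be an orthonormal basis with $Gw=0$. Then $V = \R v \in Y_F$ by \eqref{eq:kernel}, and $Gv$ is a unit vector spanning $F$. Define
  \begin{equation*}
    C = \{b \in \R : x+bGv \in S\}, \qquad \tau_k = \|G_k-G\|^{1/2} > 0, \qquad g_k(z) = x+\tau_ku+G_kz.
  \end{equation*}
  The set $C$ is an isometric copy of $S$ and contains $0$. We claim that
  \begin{equation} \label{eq:claim}
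    \dist(z,g_k^{-1}(X)) \to 0 \quad\text{for all } z = aw+bv \text{ with } a \in \R \text{ and } b \in C.
  \end{equation}

  Fix such a $z$, and let $X_\jjj$ be any piece containing the point $y = x+Gz \in S$. Since $X_\jjj$ is open in $X$, it also contains a point $y' \in H$. The line $L_k = g_k(z+V)$ passes through
  \begin{equation*}
    g_k(z) = y+\tau_ku+O(\tau_k^2)
  \end{equation*}
  and is parallel to $G_kv \to Gv$, so it has a unit normal $u_k \to u$. We have
  \begin{equation*}
    \langle y-g_k(z),u_k \rangle = -\tau_k(1+o(1)) \qquad\text{and}\qquad \langle y'-g_k(z),u_k \rangle \to \langle y'-y,u \rangle > 0.
  \end{equation*}
  Hence $L_k$ separates $y$ from $y'$ for all large $k$. The line $\fii_\jjj^{-1}(L_k)$ then separates two points of $X$ and is parallel to $A_\jjj^{-1}G_kV = A_{\iii_k\jjj}^{-1}V$. By the projection condition, it meets $X$ for all large $k$. In other words, $g_k(z+h_kv) \in X_\jjj$ for some $h_k \in \R$, and
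  \begin{equation*}
    |h_k|\,|G_kv| = |g_k(z+h_kv)-g_k(z)| \le \diam(X_\jjj)+|y-g_k(z)|.
  \end{equation*}
  Therefore $\limsup_k \dist(z,g_k^{-1}(X)) \le \limsup_k |h_k| \le \diam(X_\jjj)$. As $X_\jjj$ can be taken arbitrarily small, \eqref{eq:claim} follows.

  Finally, $g_k^{-1} = M_{z_k,c_k} \circ \fii_{\iii_k}$ with $z_k = \fii_{\iii_k}(x+\tau_ku)$, so $g_k^{-1}(X) \subset M_{z_k,c_k}(X)$. The case $z=0$ of \eqref{eq:claim} gives $x_k \in X$ with $|x_k-z_k| = o(c_k)$. Hence $\dist(z,M_{x_k,c_k}(X)) \to 0$ for every $z$ in the set $Z = \{aw+bv : a \in [0,1],\ b \in C\}$. If $Z \subset B(0,R/2)$, then any accumulation point of the sets $M_{x_k,Rc_k}(X) \cap B(0,1)$ is a weak tangent containing $R^{-1}Z$.
\end{proof}

\section{Assouad dimension} \label{sec:assouad}

Throughout this section, $X$ satisfies the strong separation condition and $X_F \ne \emptyset$. Let $\LL$ be the family of all lines parallel to a direction in $X_F$, and note that $\fii_i^{-1}(\ell) \in \LL$ whenever $\ell \in \LL$. With the convention $\dimh(\emptyset)=0$, the supremum in the main results is
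\begin{equation*}
  s = \sup_{\ell \in \LL}\dimh(X \cap \ell).
\end{equation*}
If $\ell$ is parallel to $V$, then $\fii_\iii$ maps $\fii_\iii^{-1}(\ell)$ onto $\ell$ as a similarity of ratio $\lambda_\iii(\ell) = \|A_\iii^{-1}|V\|^{-1}$. These ratios depend continuously on $\ell$ and satisfy
\begin{equation} \label{eq:chain}
  \lambda_\iii(\ell) \le \theta^{|\iii|} \qquad\text{and}\qquad \lambda_{\jjj\kkk}(\ell) = \lambda_\jjj(\ell)\lambda_\kkk(\fii_\jjj^{-1}(\ell)).
\end{equation}
Fix a closed disc $D$ so large that $\fii_i(D) \subset D$ for all $i$; then $X \subset D$. For a given $t>0$, define
\begin{equation*}
  \Sigma_n(\ell) = \{\iii \in \Sigma_n : \fii_\iii(D) \cap \ell \ne \emptyset\}, \qquad P_n(\ell) = \sum_{\iii \in \Sigma_n(\ell)}\lambda_\iii(\ell)^t, \qquad P_n = \sup_{\ell \in \LL}P_n(\ell).
\end{equation*}
Note that $P_0=1$ and $P_n \le N^n$. The key point is that unbounded growth of these sums produces a large slice.

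\begin{lemma} \label{lem:sums}
  If $t>s$, then $\sup_n P_n < \infty$.
\end{lemma}

\begin{proof}
  Otherwise there are infinitely many $n$ such that $P_m \le P_n$ for all $m \le n$. For each of them, choose $\ell_n \in \LL$ with $P_n(\ell_n) \ge P_n/2$. Fix $x_0 \in X$ and consider the probability measures
  \begin{equation*}
    \mu_n = \frac{1}{P_n(\ell_n)}\sum_{\iii \in \Sigma_n(\ell_n)}\lambda_\iii(\ell_n)^t\,\delta_{\fii_\iii(x_0)}
  \end{equation*}
  on $X$, where $\delta_y$ is the Dirac mass at $y$. If $|\jjj| \le n$, then the strong separation condition, \eqref{eq:chain}, and the choice of $n$ give
  \begin{equation*}
    \mu_n(X_\jjj) = \lambda_\jjj(\ell_n)^t\,\frac{P_{n-|\jjj|}(\fii_\jjj^{-1}(\ell_n))}{P_n(\ell_n)} \le 2\lambda_\jjj(\ell_n)^t.
  \end{equation*}
  The lines $\ell_n$ meet $D$ and $X_F$ is compact. So, along a subsequence, $\ell_n \to \ell \in \LL$ and $\mu_n$ converges weakly to a probability measure $\mu$. The atoms of $\mu_n$ lie within distance $\theta^n\diam(D)$ of $\ell_n$, and hence $\mu$ is supported on $X \cap \ell$. As the pieces are open and closed in $X$, we have $\mu(X_\jjj) \le 2\lambda_\jjj(\ell)^t$ for all $\jjj \in \Sigma_*$.

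  Let $U \subset X \cap \ell$ be a Borel set. If $U$ lies in pieces of arbitrarily high level, then $\mu(U)=0$. Otherwise, let $\jjj$ be the longest word with $U \subset X_\jjj$. By \eqref{eq:descend},
  \begin{equation*}
    \diam(U) = \lambda_\jjj(\ell)\diam(\fii_\jjj^{-1}(U)) \ge \roo\lambda_\jjj(\ell).
  \end{equation*}
  In both cases $\mu(U) \le 2\roo^{-t}\diam(U)^t$. The mass distribution principle yields $\dimh(X \cap \ell) \ge t > s$, a contradiction.
\end{proof}

Integrating the lemma over parallel lines bounds the sums that occur in Falconer's covering of a self-affine set \cite{Falconer88}. This step takes the place of the Ledrappier--Young theory.

\begin{proposition} \label{prop:hausdorff}
  We have $\dimh(X) \le 1+s$.
\end{proposition}

\begin{proof}
  We may assume that $s<1$. Fix $s<t<1$ and $V \in X_F$. If $J$ is the rotation by a right angle, then $A^TJ = \det(A)JA^{-1}$ for all $A \in GL_2(\R)$. Hence $\proj_{V^\perp}\fii_\iii(D)$ has length
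  \begin{equation*}
    \diam(D)\|A_\iii^T|V^\perp\| = \diam(D)\,|\det(A_\iii)|\,\|A_\iii^{-1}|V\|.
  \end{equation*}
  This projection is the set of $y \in V^\perp$ for which $\iii \in \Sigma_n(V+y)$, and it is contained in $\proj_{V^\perp}D$. Therefore
  \begin{equation*}
    \sum_{\iii \in \Sigma_n}|\det(A_\iii)|\,\|A_\iii^{-1}|V\|^{1-t} = \frac{1}{\diam(D)}\int_{\proj_{V^\perp}D}P_n(V+y)\dd y \le P_n.
  \end{equation*}
  Applying this to the directions $V_1$ and $V_2$ of Lemma~\ref{lem:norm}, we obtain
  \begin{equation} \label{eq:singular}
    \sum_{\iii \in \Sigma_n}\alpha_1(A_\iii)\alpha_2(A_\iii)^t = \sum_{\iii \in \Sigma_n}|\det(A_\iii)|\,\|A_\iii^{-1}\|^{1-t} \le 2KnP_n.
  \end{equation}
  The ellipses $\fii_\iii(D)$ with $\iii \in \Sigma_n$ cover $X$, and each of them is covered by at most $2\alpha_1(A_\iii)/\alpha_2(A_\iii)$ squares of side $\diam(D)\alpha_2(A_\iii) \le \diam(D)\theta^n$. Let $\eps>0$. By \eqref{eq:singular} and Lemma~\ref{lem:sums}, the sum of the diameters of all these squares raised to the power $1+t+\eps$ is $O(n\theta^{n\eps})$, which tends to zero. Thus $\dimh(X) \le 1+t+\eps$, and we let $\eps \downarrow 0$ and $t \downarrow s$.
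\end{proof}

The passage from the Hausdorff dimension to the Assouad dimension is the rank dichotomy of \cite{BKR}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  By (F1), there is a weak tangent $T = \lim_k M_{x_k,r_k}(X) \cap B(0,1)$ with $\dimh(T) = \dima(X)$. We may assume that $2r_k < \roo$ for all $k$. If $X \cap B(x_k,r_k) \subset X_\jjj$ and $2r_k\|A_\jjj^{-1}\| < \roo$, then \eqref{eq:descend} lets us append a letter to $\jjj$ without losing the inclusion. Starting from the empty word and noting that $\|A_\jjj^{-1}\| \ge \theta^{-|\jjj|}$, we arrive at a word $\iii_k$ with
  \begin{equation*}
    X \cap B(x_k,r_k) \subset X_{\iii_k} \qquad\text{and}\qquad \roo \le 2r_k\|A_{\iii_k}^{-1}\| \le \roo\max_i\|A_i^{-1}\|.
  \end{equation*}
  The affine map $\fii_{\iii_k}^{-1} \circ M_{x_k,r_k}^{-1}$ has linear part $r_kA_{\iii_k}^{-1}$ and sends $M_{x_k,r_k}(X) \cap B(0,1)$, which contains the origin, into $X$. Along a subsequence, these maps therefore converge to an affine map $g$ with linear part $G \ne 0$ and with $g(T) \subset X$.

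  If $G$ is invertible, then $\dimh(T) \le \dimh(X) \le 1+s$ by Proposition~\ref{prop:hausdorff}. Otherwise $G \in \Rb$, and so $\ell = g(\R^2)$ belongs to $\LL$. Then $T$ is contained in $g^{-1}(X \cap \ell)$, which is an affine copy of $\R \times (X \cap \ell)$, and again $\dimh(T) \le 1+s$.
\end{proof}

It remains to combine the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $x \in X$ and $F \in X_F$, and let $T$ and $C$ be given by Proposition~\ref{prop:product}. Every quasisymmetric image of $T$ contains a quasisymmetric image of $[0,1] \times C$, so (F3) gives $\cdima(T) \ge 1+\dimh(C)$. By (F2) and Theorem~\ref{thm:upper},
  \begin{equation*}
    1+\dimh(X \cap (F+x)) \le \cdima(T) \le \cdima(X) \le \dima(X) \le 1+s.
  \end{equation*}
  The supremum of the left-hand side over $x$ and $F$ is $1+s$, which proves the theorem.
\end{proof}

\end{document}
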